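# Computational soundness for PCTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cryptographic security says that the traces of a real system cannot be told apart from those of an ideal one. PCTL formulae, however, depend on hidden states. They can fail even in an implementation with exactly the ideal trace distribution, if it tosses its coins early. We prove that this is the only obstruction to transferring them.

Let the ideal model be a Markov decision process of polynomial size with observable states. Then, up to a vanishing error, a PCTL formula holds in all the systems whose traces are computationally indistinguishable from ideal ones if and only if it holds in all the systems whose traces are exactly ideal. Indistinguishability is required against circuits of quasi-polynomial size. The real systems may have infinitely many states, and no bisimulation with the ideal model is assumed. We also give an algorithm that checks this condition on the ideal model alone, up to any positive error.

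## 1 Introduction

A protocol running against an adversary can be described as a discrete-time Markov chain, and its requirements can be written in PCTL [HJ94]. Since probability operators can be nested, a requirement may refer to the chances that remain at intermediate points of a run. For instance, it may ask that the protocol is unlikely ever to reach a state from which an attack is likely. One would like to verify such requirements on an ideal model, where cryptography is perfect, and then conclude that they hold in the real system.

Bartoletti, Murgia and Zunino [BMZ23] justify this step when the two systems are bisimilar for polynomially many steps, up to a negligible error. They also explain why this hypothesis does not cover all adversaries. A dishonest party can toss a coin earlier than prescribed and keep the result secret. No trace changes, but bisimilarity is lost. They leave open the study of larger asymptotic equivalences along which properties can still be transferred.

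A second difficulty is that bisimilarity is statistical. If a real system derives many public coins from a short seed, its trace distribution is far from the ideal one. Standard security definitions [Can01] only guarantee that no efficient test notices the difference.

It is not clear that this guarantee says anything about nested formulae. A test sees a single trace. A nested probability operator is evaluated on the whole state, including keys and seeds, and it refers to continuations that never take place. The truth values of the subformulae along a run can therefore carry polynomially many bits of secret information.

**Contributions.** Call a system a *perfect implementation* of an ideal model if its trace distribution is exactly one allowed by the model, whenever its coins are tossed. Every security definition based on traces accepts such systems. A formula can thus be transferred only if it holds in all perfect implementations.

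Our main result is the converse (Theorem 5.1). Consider a formula that holds in all the perfect $n$-step implementations of an ideal model with $N$ states. It then holds, with additional error $\delta$, in every system whose traces look ideal to tests with $\log N+(\log n/\delta)^{O(1)}$ bits of memory. The exponent depends only on the number of probability operators in the formula. Nothing is assumed about the states of the real system, or about the adversary it contains.

Our second result is an algorithm (Theorem 5.2). It inspects only the ideal model, and either certifies the formula for all these implementations or reports that a perfect implementation violates it. For a fixed formula and error, its running time is polynomial in the size of the model and quasi-polynomial in $n$.

Asymptotically, computational and perfect implementations have the same PCTL theory (Theorem 6.2). This determines exactly which formulae transfer along computational indistinguishability, under three conditions:

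- the ideal model is explicit and its states are observable;
- security holds against circuits of quasi-polynomial size;
- the error in the formula is required to vanish, rather than to be negligible.

Example 5.4 shows that the first condition cannot simply be dropped. Section 5 explains the structure of the proof, and Appendix A gives the details.

## 2 Related work

The closest work is [BMZ23], whose relaxed semantics we use. That semantics builds on [DAK12], and the bisimilarity on [DLT08]; see [SBK+24] for a comparison of such relations. The theorem of [BMZ23] transfers all the formulae of one ideal chain, with negligible error, under a bisimulation hypothesis. Ours asks more of the formula and much less of the implementation. Bian and Abate [BA17] transfer linear-time properties between systems with statistically close traces.

Computational soundness results relate symbolic and computational models for messages [AR02], trace properties [MW04] and observational equivalence [CC08]. Segala and Turrini [ST07] give approximate simulations for polynomially bounded executions. Cortier, Küsters and Warinschi [CKW07] define branching-time security of contract signing directly in a computational model. Another way to observe branching is to let the tester rewind the system [LS91, CGGM00, ABGS26]. Our tests cannot rewind. We know of no earlier theorem that transfers arbitrarily nested PCTL formulae using only the computational indistinguishability of single traces.

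In form, our theorem resembles the dense model theorem [RTTV08] and the lemma of Gentry and Wichs [GW11]. The latter imitates auxiliary information across two indistinguishable distributions, with a loss of security exponential in the length of that information. Here the information has length proportional to $n$, so that loss would make the statement trivial.

Without a bound on the number of steps, exact PCTL satisfiability and strategy synthesis are highly undecidable [CK25, BBFK06]. Trace refinement between Markov decision processes is undecidable too [FKS20]. Our algorithm solves an approximate, finite-horizon problem that combines a PCTL constraint with a constraint on the whole trace distribution.

Our proof uses several known ideas:

- replacing a process by a Markov chain with the same consecutive marginals [DS66];
- linear programming over flows [EKVY08];
- annotating states with promised probabilities, as in [OHB25];
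- discretising beliefs [Lov91];
- latest appearance records [GH82];
- merging along dyadic intervals [BS80].

## 3 The probabilistic temporal logic PCTL

**Definition 3.1 (System).** A labelled discrete-time Markov chain has a countable set of states $\mathcal Q$, transition probabilities $\Pr(q,q')$, and a set of labels $\ell(q)$ for each state. An *$n$-step system* is such a chain with an initial state $q_0$, in which every state reachable from $q_0$ in exactly $n$ steps is absorbing.

**Definition 3.2 (PCTL).** State and path formulae are given by

$$\phi ::= l \mid \mathsf{true}\mid\neg\phi\mid\phi\wedge\phi\mid \mathsf{Pr}_{\rhd\pi}[\psi], \qquad \psi ::= \mathsf X\,\phi\mid\phi\ \mathsf U\ \phi,$$

where $l$ is a label, $\pi\in\mathbb R$ and ${\rhd}\in\{>,\ge\}$. For an *error* $\lambda\in\mathbb R$, the semantics $[\![\cdot]\!]_\lambda$ has the usual clauses for labels, $\mathsf{true}$, $\wedge$, $\mathsf X$ and $\mathsf U$, together with

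$$[\![\neg\phi]\!]_\lambda=\mathcal Q\setminus[\![\phi]\!]_{-\lambda},\qquad [\![\mathsf{Pr}_{\rhd\pi}[\psi]]\!]_\lambda=\{q\mid \Pr\nolimits_q([\![\psi]\!]_\lambda)+\lambda\rhd\pi\}.$$

A system *satisfies $\phi$ with error $\lambda$* if $q_0\in[\![\phi]\!]_\lambda$.

We use $\vee$, $\mathsf F$, $\mathsf{Pr}_{<\pi}$ and $\mathsf{Pr}_{\le\pi}$ as the usual abbreviations. This is the semantics of [BMZ23], with error and direction combined into one signed number. That paper also bounds the length of an until. On $n$-step systems, every bound of at least $n$ gives the semantics above.

Let $\phi^\lambda$ be obtained from $\phi$ by subtracting $\lambda$ from the thresholds under an even number of negations, and adding $\lambda$ to the others.

**Lemma 3.3.** *The set $[\![\phi]\!]_\lambda$ increases with $\lambda$, and $[\![\phi^\lambda]\!]_{\lambda'}=[\![\phi]\!]_{\lambda+\lambda'}$.*

*Proof.* By induction on $\phi$, using $(\neg\phi)^\lambda=\neg(\phi^{-\lambda})$. ∎

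## 4 Perfect and computational implementations

**Definition 4.1 (Ideal Model).** An *ideal model* has a finite set $S$ of labelled states, an initial state $s_{\rm in}$, and, for each $s\in S$, a finite non-empty set of distributions on $S$, called *actions*. We write $C(s)$ for the convex hull of the actions of $s$.

A distribution on words $s_0\cdots s_n$ with $s_0=s_{\rm in}$ is an *ideal law* if, given any prefix $s_0\cdots s_t$ of positive probability with $t<n$, the distribution of $s_{t+1}$ belongs to $C(s_t)$.

Ideal laws are thus the trace distributions produced by arbitrary randomised schedulers. The scheduler stands for the adversary and the environment.

**Definition 4.2 (Implementations).** An *observed system* is an $n$-step system with a label-preserving map $o:\mathcal Q\to S$ such that $o(q_0)=s_{\rm in}$. Its *trace law* is the distribution of $o(q_0)\cdots o(q_n)$. It is a *perfect implementation* if its trace law is ideal.

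A *test of width $W$* reads a word once, from left to right, keeping one of at most $W$ memory values. Its update function may depend on the position, and its last memory value determines acceptance.

An observed system is a *$(W,\alpha)$-implementation* if there is an ideal law such that, for every test of width $W$, the acceptance probabilities under this law and under the trace law differ by at most $\alpha$.

**Example 4.3.** In each of $r$ rounds, an adversary guesses a secret bit, which is then revealed. The ideal model starts in $\mathit{ready}$, where the scheduler moves to $\mathit{guess}_0$ or $\mathit{guess}_1$, both labelled $\mathsf{guess}$. These states move to $\mathit{win}$ (labelled $\mathsf{win}$) or $\mathit{lose}$ with probability $1/2$ each, and then back to $\mathit{ready}$. We take $n=3r$.

The *lazy* system tosses each bit when it is revealed. The *eager* system tosses all the bits in the first step. Both are perfect implementations, whatever the adversary does.

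The *real* system draws a seed in the first step and expands it with a pseudorandom generator. It is a $(W,\alpha)$-implementation if the generator has distinguishing advantage at most $\alpha$ against circuits large enough to run the adversary and a test of width $W$. Its guess states determine the result of the round, so they are far from bisimilar to those of the lazy system.

**Example 4.4.** The lazy system satisfies

$$\mathsf{Pr}_{\le0}[\mathsf F(\mathsf{guess}\wedge\mathsf{Pr}_{\ge0.9}[\mathsf X\,\mathsf{win}])].$$

The eager system violates this formula, even with error $0.1$. No assumption on traces can therefore guarantee it. By contrast, consider

$$\phi_{\rm game}=\mathsf{Pr}_{\ge0.9}[\mathsf F(\mathsf{guess}\wedge\mathsf{Pr}_{<0.6}[\mathsf X\,\mathsf{win}])].$$

For $r\ge600$, every perfect implementation satisfies $\phi_{\rm game}$ with error $0$. Indeed, let $p_j$ be the probability of winning round $j$ given the full guess state. If all $p_j\ge0.6$, the number of wins is either at least $0.55r$ or at most $\sum_jp_j-0.05r$. By the Azuma–Hoeffding inequality, each event has probability at most $e^{-r/200}<0.05$.

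## 5 Soundness

Fix an ideal model with $N$ states, a number of steps $n\ge1$, and $0<\delta\le1/2$. Let $L=\lceil\log_2(n+1)\rceil$. All the implementations in this section have $n$ steps.

**Theorem 5.1 (Soundness).** *For every $d\ge1$ there is a constant $c$, depending only on $d$, with the following property. Let*

$$W=N\cdot2^{(L/\delta)^c},\qquad \alpha=\frac{(\delta/13)^d}{4n},$$

*let $\phi$ have $d$ probability operators, and let $\lambda\in\mathbb R$. If every perfect implementation satisfies $\phi$ with error $\lambda$, then every $(W,\alpha)$-implementation satisfies $\phi$ with error $\lambda+\delta$.*

**Theorem 5.2 (Verification).** *Fix $d$. There is a deterministic algorithm which, given $n$ and rational data for the ideal model, $\phi$, $\lambda$ and $\delta$, outputs a true statement among the following two:*

1. *every $(W,\alpha)$-implementation satisfies $\phi$ with error $\lambda+\delta$;*
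2. *some perfect implementation does not satisfy $\phi$ with error $\lambda$.*

*Its running time is $2^{O((L/\delta)^c)}$ times a polynomial in the size of the input.*

**Example 5.3.** If the generator in Example 4.3 is secure for these parameters and $r\ge600$, the real system satisfies $\phi_{\rm game}$ with error $\delta$. In this case one can find the reduction by hand: a violation is detected by counting wins. The theorem provides such a reduction for every formula.

**Example 5.4.** Indistinguishability is symmetric, but the theorem is not. Let the adversary always guess $0$, let the seed have $r/4$ bits, and let $\mu$ be the trace law of the real system. Every system with trace law $\mu$ satisfies

$$\mathsf{Pr}_{\ge1/2}\big[\mathsf F\big(\mathsf{guess}\wedge(\mathsf{Pr}_{>0.6}[\mathsf X\,\mathsf{win}]\vee\mathsf{Pr}_{<0.4}[\mathsf X\,\mathsf{win}])\big)\big].$$

Otherwise, with probability above $1/2$, every round would have at least $0.97$ bits of entropy given the full state. Since conditioning reduces entropy, $\mu$ would have entropy above $r/4$.

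The lazy system is indistinguishable from $\mu$, yet it violates this formula with error $0.05$. Hence the ideal model cannot be replaced by an arbitrary efficient system with hidden states.

We now describe the proof, starting from its last step. Both theorems rest on *certificates*, which are finite Markov chains satisfying certain linear inequalities (Definition 5.9).

**Lemma 5.5.** *If some $(W,\alpha)$-implementation satisfies $\phi$ with error $0$, then $\phi$ has a certificate.*

**Lemma 5.6.** *If $\phi$ has a certificate, then some perfect implementation satisfies $\phi$ with error $\delta$.*

A first attempt at constructing the perfect implementation is to annotate each real state with its path probabilities, rounded to multiples of $\delta/n$, and to merge states with equal annotations. This approximately preserves the formula, but gives no control over the trace law.

To control the trace law, we also record an observer's belief about the annotation. A test can compute this belief, so the coins must look fair given it. In the merged chain, the belief captures almost all that the trace reveals, and the coins become statistically fair. The difficulty is size. A belief over polynomially many annotations takes exponentially many values, and tests that large can break the cryptography. We need an annotation with only polylogarithmically many values.

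**Obligations.** Let $\theta_i=\mathsf{Pr}_{\rhd_i\pi_i}[\psi_i]$, for $1\le i\le d$, be the occurrences of probability operators in $\phi$. We call the indices $i$ *obligations*. A *valuation* $\chi\in\{0,1\}^d$ gives truth values to the $\theta_i$. Together with the labels of a state $s\in S$, it gives a truth value to every state subformula. At time $t$, for a pair $(s,\chi)$, we say that:

- the *outcome* of $i$ is the truth value of $\phi'$ if $\psi_i=\mathsf X\phi'$, and that of $\phi_2$ if $\psi_i=\phi_1\mathsf U\phi_2$;
- $i$ is *settled* if $t=n$, or if $\psi_i=\phi_1\mathsf U\phi_2$ and $\phi_1\wedge\neg\phi_2$ is false;
- $i$ *stops* if it is settled or $\psi_i$ is a next formula.

Consider a sequence of pairs for times $0,\dots,n$, with the last pair repeated forever. If $i$ is settled at time $t$, the truth value of $\psi_i$ from $t$ is the outcome at $t$. Otherwise, it is the outcome at the first later time at which $i$ stops.

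We shall pay for rounding only at occasional *checkpoints*. Obligations are ordered by age, so that frequent stops of a young obligation do not force checkpoints for an old one. Put

$$\varepsilon=\delta/13,\qquad K=6d(L+1)/\varepsilon^3,\qquad\gamma=\varepsilon/K.$$

For $b\ge1$, let $2^{\nu(b)}$ be the largest power of two dividing $b$, and let $\nu(0)=L$. Throughout, $\sigma$ ranges over the signs $\pm1$.

**Definition 5.7 (Classes).** A *snapshot* consists of a time $b\in\{0,\dots,n\}$, a valuation, an ordering of the obligations, and *promises* $a_i^\sigma\in\gamma\mathbb Z\cap[-2,2]$.

A *class at time $t$* is a tuple $z=(y_1,\dots,y_{d+1})$ of snapshots with times $b_1\le\dots\le b_{d+1}=t$, such that $t<b_k+2^{\nu(b_k)}$ for all $k$, and snapshots with equal times are equal.

For $0\le k\le d$, the prefix $z^k=(y_1,\dots,y_k)$ is a *context*. For $k\ge1$, it is *fresh* if $b_k=t$.

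A promise $a_i^\sigma$ is intended as a lower bound on $\sigma$ times the expected outcome of $i$ at its next stop. Note that a fresh context determines the whole class.

Since $b_k=2^j\lfloor t/2^j\rfloor$ for $j=\nu(b_k)$, at most $L+1$ snapshot times are possible at time $t$. The number of classes at any time is therefore at most

$$H=\big((L+1)\,2^d\,d!\,(4/\gamma+1)^{2d}\big)^{d+1}.$$

Let $\xi=\varepsilon^d/(3n^2H)$.

**Definition 5.8 (Nodes and Steps).** A *summary* $m$ at time $t$ consists of a state $s_m\in S$ and a table of numbers $m[z\mid\beta]$ and $m^\sigma[\beta]$ in $\xi\mathbb Z\cap[-2,2]$. The table is indexed by the classes $z$ and contexts $\beta$ at time $t$.

A *node* is a pair $(m,z)$. Its observed state is $s_m$, and its valuation $\chi$ and ordering are those of $y_{d+1}$. The *rank* of an obligation is its position in this ordering. If $i$ has rank $k$, we write $A_k^\sigma$ for the promise $a_i^\sigma$ stored in $y_k$. The node is *admissible* if, for each obligation $i$, with rank $k$:

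- if $i$ is settled, then $\chi_i=1$ exactly when its outcome is $\rhd_i\,\pi_i$;
- otherwise, $\chi_i=1$ implies $A_k^{+1}\ge\pi_i-4\varepsilon$, and $\chi_i=0$ implies $A_k^{-1}\ge-\pi_i-4\varepsilon$.

A step from a node at time $t$ to a node at time $t+1$ is *legal of level* $j\in\{1,\dots,d+1\}$ if:

- the new class is $(y_1,\dots,y_{j-1},y',\dots,y')$, where $y'$ has time $t+1$;
- every obligation that stops at the new node had rank at least $j$;
- the new ordering moves those obligations to the end, keeping the relative order within both groups.

A step of level at most $k$ is a *$k$-checkpoint*, and $J_k$ denotes the indicator of this event. Let $i$ have rank $k$ before the step. The *payoff* $G_k^\sigma$ is $\sigma$ times the outcome of $i$ at the new node if $i$ stops there, and the promise $a_i^\sigma$ in $y'$ otherwise.

There are at most $(4/\xi+1)^{(d+1)H(H+2)}$ tables at each time. For fixed $d$, both $H$ and $\log(1/\xi)$ are polynomially bounded in $L/\delta\ge2$. We choose $c\ge1$ so that this bound on the number of tables is at most $2^{(L/\delta)^c}$. There are then at most $W$ summaries at each time.

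We write $\Delta$ for total variation distance, and also for the distance from a distribution to a set of distributions.

**Definition 5.9 (Certificate).** A *certificate* for $\phi$ is a Markov chain $X_0,\dots,X_n$ with legal steps, where $X_t=(M_t,Z_t)$ is an admissible node at time $t$, with observed state $S_t$. The node $X_0$ is fixed, has observed state $s_{\rm in}$, and makes $\phi$ true. The following conditions must hold for all $t<n$, all signs, and all conditioning events of positive probability.

**(C1)** For $1\le k\le d$,
$$\mathbb E[J_k(G_k^\sigma-A_k^\sigma+5\varepsilon)\mid X_t=x]\ge0.$$

**(C2)** For $0\le k\le d$,
$$0\le\Pr(Z_{t+1}=z\mid M_t=m,\ M_{t+1}=m',\ Z_{t+1}^k=\beta)-m'[z\mid\beta]\le\xi.$$

**(C3)** For $1\le k\le d$,
$$\mathbb E\big[J_kG_k^\sigma+(1-J_k)M_{t+1}^\sigma[\beta]\ \big|\ M_t=m,\ Z_t^k=\beta\big]\ge T^\sigma(m,\beta)-\xi,$$
where $T^\sigma(m,\beta)$ is $A_k^\sigma$ if $\beta$ is fresh, and $m^\sigma[\beta]$ otherwise.

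**(C4)** Writing $p_{t,m}$ for the law of $S_{t+1}$ given $M_t=m$,
$$\sum_{t<n}\sum_m\Pr(M_t=m)\,\Delta(p_{t,m},C(s_m))\le\varepsilon^d/2.$$

In these conditions, $J_k$ and $G_k^\sigma$ refer to the step from $t$ to $t+1$. When $J_k=0$, the context $\beta$ survives that step, so (C3) is well defined.

Conditions (C2) and (C3) ensure that promises are kept almost exactly from one checkpoint to the next. Condition (C1) gives a coarser guarantee at the nodes in between. Its loss is paid only once, which prevents the error from growing with $n$.

The main ingredient of Lemma 5.5 is that every system can be annotated with classes. Let $\bar G_k^\sigma(t)$ be the payoff $G_k^\sigma$ at the first $k$-checkpoint after time $t$, with $\bar G_k^\sigma(n)=0$. Admissibility and legality do not involve tables, so they also make sense for pairs $(s,z)$.

**Lemma 5.10.** *Let an observed system satisfy $\phi$ with error $0$, and put $S_t=o(q_t)$. On an extension of its probability space there are a filtration $(\mathcal F_t)$ and classes $Z_t$, with $(S_t,Z_t)$ adapted, such that all pairs are admissible, all steps are legal, and the first pair is fixed and makes $\phi$ true. Moreover, for $t<n$ and $1\le k\le d$:*

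*(a) $\mathbb E[J_k(G_k^\sigma-A_k^\sigma+5\varepsilon)\mid\mathcal F_t]\ge0$;*

*(b) $\mathbb E[\bar G_k^\sigma(t)\mid\mathcal F_t]\ge A_k^\sigma$ whenever $Z_t^k$ is fresh.*

Lemma 5.6 follows from the next two lemmas, after a small correction that makes the trace law exactly ideal.

**Lemma 5.11.** *Let $x$ be a reachable node of a certificate, and let $u_i(x)$ be the probability that $\psi_i$, evaluated using the valuations, holds from $x$. If $\chi_i=1$ at $x$, then $u_i(x)\ge\pi_i-10\varepsilon$. If $\chi_i=0$, then $u_i(x)\le\pi_i+10\varepsilon$.*

**Lemma 5.12.** *In a certificate, the law of $S_0\cdots S_n$ is within distance $\varepsilon^d$ of an ideal law.*

## 6 Asymptotic soundness

Now let the ideal model depend on a security parameter $\eta$, with $N(\eta)$ and $n(\eta)$ polynomially bounded.

**Definition 6.1 (Families).** A family $\Xi$ assigns an observed $n(\eta)$-step system to each $\eta$. It is *perfect* if all its members are perfect implementations. It is *computational* if there are ideal laws $\mu_\eta$ such that every family of circuits of size $2^{(\log\eta)^{O(1)}}$ has negligible advantage in distinguishing the trace law of $\Xi(\eta)$ from $\mu_\eta$.

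The family *satisfies $\phi$ with vanishing error* if, for every $\delta>0$ and all large enough $\eta$, the system $\Xi(\eta)$ satisfies $\phi$ with error $\delta$.

**Theorem 6.2 (Asymptotic Soundness and Completeness).** *For every PCTL formula $\phi$, the following are equivalent:*

1. *every perfect family satisfies $\phi$ with vanishing error;*
2. *every computational family satisfies $\phi$ with vanishing error.*

*Proof.* Perfect families are computational, so (2) implies (1). The converse is immediate if $\phi$ has no probability operators.

Otherwise, assume (1), and fix a computational family $\Xi$ and $0<\delta\le1/2$. For all large $\eta$, every perfect implementation satisfies $\phi$ with error $\delta$. If not, choosing a counterexample for infinitely many $\eta$ would give a perfect family contradicting (1).

The width $W$ in Theorem 5.1 is quasi-polynomial in $\eta$, and $\alpha$ is at least an inverse polynomial. A test of width $W$ is computed by a circuit of size polynomial in $n$, $N$ and $W$. Choosing the best test for each $\eta$ shows that the largest advantage is negligible. Hence $\Xi(\eta)$ is a $(W,\alpha)$-implementation for all large $\eta$, and so it satisfies $\phi$ with error $2\delta$. Since $\delta$ can be arbitrarily small, (2) follows. ∎

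The same estimates allow an additional error $\delta=(\log\eta)^{-a}$ for any constant $a>0$. If security holds against circuits of size $2^{\eta^a}$, they allow $\delta=\eta^{-a/(2c)}$.

**Example 6.3.** Consider a protocol with a fixed schedule of polynomially many rounds. Suppose that it realises an ideal functionality in the sense of [Can01], against non-uniform quasi-polynomial environments. Let a monitor with polynomially many states read the inputs and outputs of the honest parties. Suppose that, in every ideal execution, the sequence of monitor states has an ideal law.

Fix any efficient adversary and environment. Take as system states the global configurations after each round, including the monitor, and observe the monitor state. This family is computational, because the environment can run the monitor and then apply a distinguishing circuit to its history. Theorem 6.2 therefore applies to all such adversaries at once, including the one from [BMZ23] that tosses its coin early.

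## 7 Conclusions

For explicit ideal models with observable states, computational implementations satisfy the same PCTL guarantees as perfect ones, up to a vanishing error. These guarantees can be checked by linear programming on the ideal model. Thus a finite-state analysis does apply to infinite-state implementations and adversaries.

Our results fall short of the usual asymptotic conventions in two respects. The tests have quasi-polynomial size, because a class distinguishes logarithmically many checkpoint times. Their size is also exponential in a power of $1/\delta$, so the proof does not give negligible error. We do not know whether either loss is necessary.

A further question concerns ideal models with polynomially many hidden states. These lie between the models treated here and the counterexample of Example 5.4.

## Appendix A. Proofs

We use three facts about legal steps.

- **(L1)** In a step that is not a $k$-checkpoint, the first $k$ obligations do not stop, and the first $k$ ranks and snapshots are unchanged. In particular, $A_k^\sigma$ is unchanged.
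- **(L2)** Consider a step of level $j\le k$ at which the obligation of rank $k$ does not stop. The first $j-1$ obligations stay ahead of it, so its new rank $k'$ is at least $j$. Hence the new context of length $k'$ is fresh, and the new $A_{k'}^\sigma$ equals $G_k^\sigma$.
- **(L3)** The last step has level $1$, because all obligations stop at time $n$.

### Proof of Lemma 5.10

Let $\mathcal F_t$ be generated by $q_0,\dots,q_t$ and the first $t$ members of a sequence of independent uniform random numbers, independent of the run. The valuation at time $t$ records which $\theta_i$ hold at $q_t$ with error $0$. The ordering starts as $1,\dots,d$ and is updated as in Definition 5.8.

For $t<n$, let $\tau_i(t)$ be the first time after $t$ at which $i$ stops. Let $v_i(t)$ be the conditional expectation of its outcome at that time, given $\mathcal F_t$. Put $v_i(n)=0$. If $i$ is not settled at $t$, then $v_i(t)$ is the probability of $\psi_i$ from $q_t$.

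For fixed $i$ and $t$, define $V_u=v_i(u)$ for $t\le u<\tau_i(t)$, and let $V_u$ be the outcome at $\tau_i(t)$ from then on. This is a martingale with values in $[0,1]$.

*Choice of the levels.* Each obligation has a reference value, initially $v_i(0)$. We say that $i$ *moves* at time $u\ge1$ if it stops, or if $v_i(u)$ differs from its reference value by more than $\varepsilon$. In either case the reference value is reset to $v_i(u)$. Thus $v_i$ is always within $\varepsilon$ of its reference value.

Let $b_k$ be the time of the last $k$-checkpoint up to time $u-1$, or $0$ if there is none. The level of the step into time $u$ is the minimum of the following three numbers in $\{1,\dots,d+1\}$, where $d+1$ means that the rule does not apply.

- $j_{\rm mov}$ is the least rank, at time $u-1$, of an obligation that moves at $u$.
- $j_{\rm rnd}$ is drawn using the $u$-th random number, so that for $k\le d$,
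$$\Pr(j_{\rm rnd}\le k\mid\mathcal F_{u-1})=\min(1,p_k/\varepsilon),\qquad p_k=\Pr(j_{\rm mov}\le k\mid\mathcal F_{u-1}).$$
 This is possible because $p_k$ is non-decreasing in $k$. Given $\mathcal F_{u-1}$, the draw is independent of $q_u$.
- $j_{\rm tim}$ is the least $k\le d$ with $u=b_k+2^{\nu(b_k)}$.

*Counting the checkpoints.* Fix $i$ and $t<n$. Call a step into a time $u\in(t,\tau_i(t)]$ *relevant* if its level is at most the rank $k$ of $i$ at time $u-1$. Let $e_i(t)$ be the expected number of relevant steps given $\mathcal F_t$, and put $e_i(n)=0$. We show that $e_i(t)\le K$. All expectations in this argument are conditional on $\mathcal F_t$.

First, each obligation $i'$ makes at most $2+\varepsilon^{-2}$ moves in $(t,\tau_{i'}(t)]$ in expectation. Indeed, apart from the first move and the final stop, each move finds its martingale more than $\varepsilon$ away from its value at the previous move. Martingale increments between successive stopping times are orthogonal, so their squares have expected sum at most $1$.

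An obligation that stops before $\tau_i(t)$ goes behind $i$, and remains there until $i$ stops. So every relevant step with $j_{\rm mov}\le k$ involves a move of some $i'$ within $(t,\tau_{i'}(t)]$. The expected number of these steps is at most $3d/\varepsilon^2$.

Both $k$ and the event $u\le\tau_i(t)$ are determined at time $u-1$. By the definition of $j_{\rm rnd}$, the expected number of relevant steps with $j_{\rm rnd}\le k$ is therefore at most $3d/\varepsilon^3$. Call the relevant steps of these two kinds *primary*. The last relevant step is primary.

In a stretch without primary steps, the rank $k$ of $i$ is constant. Any relevant step in this stretch occurs at a time $u=b_j+2^{\nu(b_j)}$ with $j\le k$. Since $b_j\le b_k<u$, we have
$$\nu(b_k)\le\nu(b_j)<\nu(u).$$
The step sets $b_k$ to $u$, so it strictly increases $\nu(b_k)$. Hence the stretch has at most $L$ relevant steps. Altogether,
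$$e_i(t)\le(L+1)\cdot6d/\varepsilon^3=K.$$

*The classes.* Let $a_i^\sigma(t)$ be $\sigma v_i(t)-\gamma e_i(t)$, rounded down to a multiple of $\gamma$. Since $\gamma K=\varepsilon$ and $\gamma\le\varepsilon$,
$$\sigma v_i(t)-2\varepsilon\le a_i^\sigma(t)\le\sigma v_i(t).\tag{1}$$
These promises, with the valuation and ordering, form the snapshot at time $t$. Let $Z_t$ consist of the snapshots at the times $b_1,\dots,b_d,t$, where $b_k$ is now the time of the last $k$-checkpoint up to $t$.

The rule $j_{\rm tim}$ makes $Z_t$ a class, and the rule $j_{\rm mov}$ makes each step legal. The first pair is fixed, and it makes $\phi$ true.

Let $i$ have rank $k$ at time $t<n$. By (L1), it has had rank $k$ since time $b_k$, and so it has not moved in $(b_k,t]$. Hence $|v_i(t)-v_i(b_k)|\le2\varepsilon$, and (1) gives
$$\sigma v_i(t)-4\varepsilon\le A_k^\sigma\le\sigma v_i(t)+2\varepsilon.\tag{2}$$
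The left inequality gives admissibility for unsettled obligations. For a settled obligation, the probability of $\psi_i$ equals the outcome, so admissibility holds there too.

*Item (a).* Condition on $\mathcal F_t$, let $i$ have rank $k$, and put $D=\sigma(V_{t+1}-V_t)+\varepsilon$. Then $\mathbb E[D]=\varepsilon$ and $D\ge-1$. By (1), $G_k^\sigma\ge\sigma V_{t+1}-2\varepsilon$. Together with (2), this gives
$$G_k^\sigma-A_k^\sigma+5\varepsilon\ge D.$$
It suffices to prove $\mathbb E[J_kD]\ge0$.

The value of $j_{\rm tim}$ is determined by $\mathcal F_t$. If it is at most $k$, then $J_k=1$ and we are done. Otherwise, let $p'=\min(1,p_k/\varepsilon)$. Since $j_{\rm rnd}$ is independent of $(D,j_{\rm mov})$,
$$\mathbb E[J_kD]=p'\varepsilon+(1-p')\,\mathbb E[D\,\mathbf 1_{j_{\rm mov}\le k}]\ \ge\ p'\varepsilon-(1-p')p_k.$$
This is non-negative both when $p'=1$ and when $p'=p_k/\varepsilon$.

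*Item (b).* Let $\tau$ be the time of the first $k$-checkpoint after $t$. By (L1), this is the first relevant step for the obligation $i$ of rank $k$. Let $e'=0$ if $i$ stops at $\tau$, and $e'=e_i(\tau)$ otherwise. Then
$$e_i(t)=1+\mathbb E[e'\mid\mathcal F_t],\qquad \bar G_k^\sigma(t)\ge\sigma V_\tau-\gamma e'-\gamma.$$
By optional stopping,
$$\mathbb E[\bar G_k^\sigma(t)\mid\mathcal F_t]\ge\sigma v_i(t)-\gamma e_i(t)\ge a_i^\sigma(t).$$
The last term is $A_k^\sigma$ when the context is fresh. ∎

### Proof of Lemma 5.5

Take the process of Lemma 5.10. We define summaries $M_t$ by induction, as functions of $S_0\cdots S_t$. The summary $M_0$ has state $s_{\rm in}$ and a zero table.

Given $m$ and $s'$, let $E$ be the event $\{M_t=m,\ S_{t+1}=s'\}$. The next summary $m'$ has state $s'$. For a context $\beta$ of length $k$, its entries $m'[z\mid\beta]$ and $m'^\sigma[\beta]$ are, respectively,
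$$\Pr(Z_{t+1}=z\mid E,\ Z_{t+1}^k=\beta),\qquad\mathbb E[\bar G_k^\sigma(t+1)\mid E,\ Z_{t+1}^k=\beta],$$
rounded down to multiples of $\xi$. Undefined entries are $0$. This update rule is defined on all words, and can be carried out by a test of width $W$.

The process $X_t=(M_t,Z_t)$ need not be Markov. However, there is a Markov chain with the same law for each pair $(X_t,X_{t+1})$, and Definition 5.9 depends only on these laws. It thus suffices to check (C1)–(C4) for the process itself.

Condition (C1) follows by averaging Lemma 5.10(a). Condition (C2) holds by construction, since $\{M_t=m,\ M_{t+1}=m'\}$ is one of the events $E$ whenever it has positive probability.

For (C3), we first observe that
$$\mathbb E[\bar G_k^\sigma(t)\mid M_t=m,\ Z_t^k=\beta]\ge T^\sigma(m,\beta).$$
If $\beta$ is fresh, this follows from Lemma 5.10(b). Otherwise $t\ge1$, and the left side is an average of conditional expectations that were all rounded down to $m^\sigma[\beta]$. Next,
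$$\bar G_k^\sigma(t)=J_kG_k^\sigma+(1-J_k)\bar G_k^\sigma(t+1).$$
Since all the snapshots of $\beta$ have time at most $t$, we also have
$$\{Z_t^k=\beta,\ J_k=0\}=\{Z_{t+1}^k=\beta\}.\tag{3}$$
Conditional on this event and on any $E$, the mean of $\bar G_k^\sigma(t+1)$ is at most $M_{t+1}^\sigma[\beta]+\xi$. Replacing it by $M_{t+1}^\sigma[\beta]$ loses at most $\xi$, which proves (C3).

For (C4), let $\mu$ be the ideal law provided by Definition 4.2, and run the same update rule on a word drawn from $\mu$. Let $p^\mu_{t,m}$ be the resulting law of $S_{t+1}$ given $M_t=m$. It belongs to $C(s_m)$ by convexity. If the conditioning event has probability zero, choose any element of $C(s_m)$.

A test of width $W$ can decide whether $(M_t,S_{t+1})$ belongs to any given set. So the two laws of this pair are within distance $\alpha$, as are the two laws of $M_t$. The triangle inequality gives
$$\sum_m\Pr(M_t=m)\,\Delta(p_{t,m},p^\mu_{t,m})\le2\alpha.$$
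Summing over $t$ gives $2n\alpha=\varepsilon^d/2$. ∎

### Proof of Lemma 5.11

For a reachable node $x$ at time $t<n$, let $U_k^\sigma(x)$ be the expected payoff at the next $k$-checkpoint. This checkpoint exists by (L3), and $|U_k^\sigma|\le2$. Summing (C1) over the steps up to and including it, and using (L1), we obtain
$$U_k^\sigma(x)\ge A_k^\sigma-5\varepsilon.\tag{4}$$

We next prove, by backward induction on $t$, that
$$\mathbb E[U_k^\sigma(X_t)\mid M_t=m,\ Z_t^k=\beta]\ge T^\sigma(m,\beta)-3(n-t)H\xi.\tag{5}$$
The left side is the conditional expectation of $J_kG_k^\sigma+(1-J_k)U_k^\sigma(X_{t+1})$. For $t=n-1$ we have $J_k=1$, and (C3) suffices.

For earlier $t$, split the case $J_k=0$ according to the next summary $m'$. By (3), we are then conditioning on
$$M_t=m,\qquad M_{t+1}=m',\qquad Z_{t+1}^k=\beta.$$
By (C2), the conditional law of $Z_{t+1}$ lies in a cube of side $\xi$ that depends only on $m'$ and $\beta$. The law obtained by dropping the condition $M_t=m$ is an average of such laws, and so lies in the same cube. Dropping that condition therefore changes the expectation of $U_k^\sigma(X_{t+1})$ by at most $2H\xi$.

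The context $\beta$ is not fresh at time $t+1$. By the induction hypothesis, the original conditional expectation of $U_k^\sigma(X_{t+1})$ is at least
$$m'^\sigma[\beta]-2H\xi-3(n-t-1)H\xi.$$
Now (C3) yields (5).

Put $\kappa=3nH\xi$, so that $n\kappa\le\varepsilon$. A summary and a fresh context determine the node. Hence (5) gives
$$U_k^\sigma(x)\ge A_k^\sigma-\kappa\quad\text{if the context of length }k\text{ is fresh at }x.\tag{6}$$

Let $i$ have rank $k$ at $x$, and let $\bar u_i(x)$ be its expected outcome at its next stop. We claim that
$$\sigma\bar u_i(x)\ge U_k^\sigma(x)-(n-t-1)\kappa.\tag{7}$$
Again use backward induction, and consider the next $k$-checkpoint, reaching a node $x'$ at time $t'>t$. By (L1), $i$ does not stop earlier. If it stops at $x'$, the payoff is $\sigma$ times its outcome. Otherwise, (L2), (6) and the induction hypothesis give
$$\sigma\bar u_i(x')\ge G_k^\sigma-(n-t')\kappa.$$
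Taking expectations proves (7).

By (4) and (7), $\sigma\bar u_i(x)\ge A_k^\sigma-6\varepsilon$ for both signs. If $i$ is not settled, then $u_i(x)=\bar u_i(x)$, and admissibility gives the statement. If $i$ is settled, $u_i(x)$ is its outcome, and admissibility gives the statement directly. ∎

### Proof of Lemma 5.12

Let $\tilde\mu$ be the law of the Markov chain on summaries with transitions $\Pr(M_{t+1}=m'\mid M_t=m)$. At each time, it has the same marginal as $M_t$.

Let $P_t$ be the law of $(M_0,\dots,M_t,Z_t)$ in the certificate, and put
$$\tilde P_t(m_0,\dots,m_t,z)=\tilde\mu(m_0,\dots,m_t)\Pr(Z_t=z\mid M_t=m_t).$$
Then $P_0=\tilde P_0$. Applying one step of the certificate to $\tilde P_t$ gives
$$\tilde\mu(m_0,\dots,m_{t+1})\Pr(Z_{t+1}=z\mid M_t=m_t,\ M_{t+1}=m_{t+1}).$$
By (C2) with $k=0$, this is within distance $H\xi/2$ of $\tilde P_{t+1}$. A Markov step does not increase total variation distance. Therefore $\Delta(P_n,\tilde P_n)\le nH\xi/2\le\varepsilon^d/2$.

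Now couple $\tilde\mu$ with a second sequence of observed states. While the sequences agree and the summary is $m$, draw the next state of the second sequence from an element of $C(s_m)$ nearest to $p_{t,m}$, using a maximal coupling. After a disagreement, continue the second sequence with arbitrary actions.

Given the entire past, each state of the second sequence is drawn from the set $C(s)$ of its predecessor $s$. Its law is thus ideal, by convexity. By (C4), a disagreement has probability at most $\varepsilon^d/2$. Adding the two bounds proves the lemma. ∎

### Proof of Lemma 5.6

Let $\mu'$ be the law of $S_0\cdots S_n$ in the certificate, and let $\mu$ be the ideal law of Lemma 5.12. For a complete path $\omega$ of positive probability with observed word $w$, put
$$g(\omega)=\min(1,\mu(w)/\mu'(w)).$$
Give $\omega$ the new mass $g(\omega)\Pr(\omega)$. For each word $w$, also add a path that observes $w$ and has mass $\max(0,\mu(w)-\mu'(w))$. It starts at $X_0$ and continues through new nodes of its own.

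These masses form a probability distribution, under which the observed word has law $\mu$. Let $P$ be the system whose states are the path prefixes of positive mass, with conditional probabilities as transitions and complete paths as absorbing states. A prefix is observed and labelled according to its last node. Then $P$ is a perfect implementation.

For a prefix $h$ of a certificate path, let $\mathrm{loss}(h)=\mathbb E[1-g\mid h]$, computed in the certificate. This is a non-negative martingale with initial value $\Delta(\mu,\mu')\le\varepsilon^d$. If $h$ is a state of $P$, every certificate path $\omega$ extending it satisfies
$$\Pr\nolimits_P(\omega\mid h)\ge g(\omega)\Pr(\omega\mid h).\tag{8}$$

We prove the following claim by structural induction, with the semantics taken in $P$.

> Let $\theta$ be a state subformula whose probability operators have nesting depth $j$, and let $h$ be a certificate prefix that is a state of $P$, with $\mathrm{loss}(h)\le\varepsilon^j$. If the last node of $h$ makes $\theta$ true, then $h\in[\![\theta]\!]_\delta$. Otherwise, $h\notin[\![\theta]\!]_{-\delta}$.

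Labels and Boolean connectives are immediate. Suppose that $\theta=\theta_i$. Call a complete extension $\omega$ of $h$ *good* if $g(\omega)>0$ and all its prefixes from $h$ onwards have loss at most $\varepsilon^{j-1}$. The induction hypothesis applies to the arguments of $\psi_i$ all along a good extension.

By the maximal inequality for non-negative martingales, the loss exceeds $\varepsilon^{j-1}$ after $h$ with conditional probability at most $\varepsilon$. Thus, by (8), for any set $E$ of extensions,
$$\Pr\nolimits_P(\text{good members of }E\mid h)\ \ge\ \Pr(E\mid h)-\varepsilon-\mathrm{loss}(h)\ \ge\ \Pr(E\mid h)-2\varepsilon.$$

If $\chi_i=1$, let $E$ be the extensions satisfying $\psi_i$ according to the valuations. Its good members belong to $[\![\psi_i]\!]_\delta$, because $\mathsf X$ and $\mathsf U$ are monotone. By Lemma 5.11, $[\![\psi_i]\!]_\delta$ has probability at least $\pi_i-12\varepsilon$ from $h$. Since $\delta=13\varepsilon$, we get $h\in[\![\theta_i]\!]_\delta$.

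If $\chi_i=0$, let $E$ be the complementary set. Its good members lie outside $[\![\psi_i]\!]_{-\delta}$, which therefore has probability at most $\pi_i+12\varepsilon$. Hence $h\notin[\![\theta_i]\!]_{-\delta}$. This proves the claim.

The initial node makes $\phi$ true, and $\phi$ has nesting depth at most $d$. The claim shows that $P$ satisfies $\phi$ with error $\delta$. ∎

### Proof of Theorems 5.1 and 5.2

Let $\phi'=(\neg\phi)^{-\lambda-\delta}$. By Lemma 3.3, a system satisfies $\phi'$ with error $0$ exactly when it does not satisfy $\phi$ with error $\lambda+\delta$. Likewise, it satisfies $\phi'$ with error $\delta$ exactly when it does not satisfy $\phi$ with error $\lambda$.

If $\phi'$ has no certificate, Lemma 5.5 gives statement (1) of Theorem 5.2. If it has one, Lemma 5.6 gives statement (2). Theorem 5.1 follows, because its hypothesis excludes (2).

It remains to decide whether $\phi'$ has a certificate. Enumerate the at most $WH$ possible initial nodes. For each, introduce a non-negative variable $f_t(x,x')$ for every legal step between admissible nodes, representing $\Pr(X_t=x,\ X_{t+1}=x')$. Require one unit of flow out of the chosen initial node, none out of the other nodes at time $0$, and conservation at times $1,\dots,n-1$.

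After multiplication by the probability of the conditioning event, (C1)–(C3) are linear inequalities in these variables. They hold trivially when that probability is zero.

For (C4), introduce for each $(t,m)$ non-negative weights on the actions of $s_m$, with sum $\Pr(M_t=m)$. For each next observed state, use one more variable to bound the absolute difference between the flow to that state and the mass given to it by the weighted actions. Require the sum of these last variables to be at most $\varepsilon^d$.

Every certificate with the chosen initial node gives a solution. Conversely, normalising the outgoing flows of a solution gives a certificate. The linear program has size polynomial in $n$, $W$, $H$ and the input size. Since $n$ and $H$ are at most $2^{(L/\delta)^c}$, polynomial-time linear programming gives the stated bound. ∎
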